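\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=3cm]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\Sp}{\mathbb S}
\newcommand{\db}{\bar\partial}
\newcommand{\w}{\omega}
\newcommand{\tw}{\widetilde\omega}
\newcommand{\e}{\varepsilon}
\newcommand{\calO}{\mathcal O}
\newcommand{\sN}{\mathsf N}
\newcommand{\dH}{\det\mathcal H}
\newcommand{\Td}{\mathrm{Td}^{\vee}}
\newcommand{\tTd}{\widetilde{\mathrm{Td}}{}^{\vee}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Str}{Str}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\re}{Re}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

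\begin{document}

\title{Holomorphic torsion on singular projective varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a complex projective variety with arbitrary singularities, with the metric induced by an ambient K\"ahler form. We study the Ray-Singer torsion of its $L^2$ $\db$-complex. If two Hermitian bundles have Chern character forms which agree on the singular locus, we prove that the difference of their torsion zeta functions is holomorphic near $0$. The resulting Quillen metric is that of a resolution of $X$, corrected by an explicit Bott-Chern integral. We also prove the Bismut-Gillet-Soul\'e anomaly formula, for every bundle, under changes of the K\"ahler form which vanish along the singular locus. For isolated singularities this gives Quillen metrics for all bundles, up to a single normalization, together with a curvature formula. The main tool is a substitute for Getzler's rescaling, built from Lipschitz stratifications and the Schwarz lemma, which needs no model for the metric near the singularities.
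\end{abstract}

\maketitle

\section{Introduction}

Ray and Singer defined two analytic torsions. The first, built from the de Rham complex, was identified with Reidemeister torsion by Cheeger \cite{Ch1} and M\"uller \cite{Mu}. The second \cite{RS} is built from the $\db$-complex of a compact K\"ahler manifold and enters the definition of the Quillen metric. Through the anomaly and curvature formul\ae\ of Bismut, Gillet and Soul\'e \cite{BGS} and the arithmetic Riemann-Roch theorem \cite{GS}, it has become a working tool in complex and arithmetic geometry.

Many of the spaces on which one would like to use these invariants are singular. Continuing the program begun by Cheeger \cite{Ch2}, Mazzeo and Vertman \cite{MV} defined the de Rham torsion of a space with a simple edge and studied its dependence on the metric. Cheeger-M\"uller theorems were then proved by Ludwig \cite{Lu} for conic points and by Albin, Rochon and Sher \cite{ARS} for edges. The trace expansions needed for iterated edges were obtained, under a spectral hypothesis, in \cite{HLV}. All of this work starts from an explicit model for the metric near the singular set.

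The first examples named in \cite{MV} are algebraic varieties, and for these no such model is available. Even at an isolated singular point of a surface, the induced metric is usually not conic. It has remained open whether torsion can be defined on a general variety, and if so, what it computes. We answer both questions for holomorphic torsion in the relative form in which Ray and Singer first considered it. We allow curved bundles and place no restriction on the singularities.

We fix some notation. Let $X\subset\PP^N$ be a reduced projective variety of pure dimension $n$, with singular locus $\Sigma\neq\emptyset$, and put $X^\circ=X\setminus\Sigma$. Let $\w$ be a K\"ahler form on $\PP^N$. A \emph{Hermitian bundle} on $X$ is a holomorphic vector bundle $E$ of constant rank, with a metric which in local frames is the restriction of a smooth matrix function on an open set of $\PP^N$. We use the complex of $E$-valued $L^2$ forms of type $(n,q)$ on $X^\circ$, with differential $\db_{\max}$. Its Laplacians $\Box^q$ have discrete spectrum (Proposition~\ref{conv}). Set
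\[
\theta_E(t)=\sum_q(-1)^qq\Tr e^{-t\Box^q},\qquad
\zeta_E(z)=\frac1{\Gamma(z)}\int_0^\infty t^{z-1}\big(\theta_E(t)-\theta_E(\infty)\big)\,dt,\quad \re z\gg0 .
\]
The line $\dH(E)=\bigotimes_q(\det\ker\Box^q)^{(-1)^q}$ carries an $L^2$ norm. These objects extend additively, or multiplicatively, to formal differences $\xi=E-E'$. Whenever $\zeta_\xi$ continues holomorphically to $z=0$, the \emph{Quillen metric} is
\[
\|\cdot\|^2_{Q}=e^{-\zeta_\xi'(0)}\,\|\cdot\|^2_{L^2}.
\]

Choose a projective resolution $\pi:M\to X$ which is an isomorphism over $X^\circ$. Let $\tw$ be the Fubini-Study form of an embedding $M\subset\PP^{N'}$, and put
\[
\w_s=\pi^*\w+s\,\tw,\qquad 0\le s\le1 .
\]
By a theorem of Pardon and Stern, the $L^2$ cohomology of $X$ is $H^*(M,K_M\otimes\pi^*E)$. Thus for $s>0$ the line $\dH(E)$ also carries the classical Quillen metric of $(M,\w_s)$.

Finally, let $\varphi(A)=\det\big(A/(e^A-1)\big)$. For a K\"ahler form $\eta$, write $\Td(\eta)=\varphi(R)$, where $R$ is $i/2\pi$ times its curvature. This is the Todd form multiplied by the Chern character form of the canonical bundle. Along a segment $\eta_u=(1-u)\eta_0+u\eta_1$, the associated Bott-Chern form is
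\[
\tTd(\eta_0,\eta_1)=\int_0^1\frac{d}{db}\Big|_{b=0}\varphi\big(R_u+b\,\eta_u^{-1}(\eta_1-\eta_0)\big)\,du .
\]

We call $\xi=E-E'$ \emph{admissible} if the Chern character forms $\ch(E)$ and $\ch(E')$ have the same pullback to the set $\Sigma_{\mathrm{reg}}$ of manifold points of $\Sigma$. Our main result is the following.

\begin{thm}\label{main}
Let $X$ be any projective variety as above. There is $c>0$ with the following properties.
\begin{itemize}
\item[i)] If $\xi$ is admissible, then $\zeta_\xi$ extends holomorphically to $\re z>-c$, apart from a possible simple pole at $z=1$. Hence the Quillen metric of $X$ on $\dH(\xi)$ is defined, and
\[
\log\frac{\|\cdot\|^2_{Q,(M,\w_1)}}{\|\cdot\|^2_{Q,(X,\w)}}=\int_{X^\circ}\tTd(\w,\w_1)\wedge\ch(\xi).
\]
\item[ii)] Let $E$ be any Hermitian bundle, and let $\w'$ be a K\"ahler form on $\PP^N$ which equals $\w$ at each point of $\Sigma$. Then $\zeta_{E,\w'}-\zeta_{E,\w}$ extends in the same way. Hence the ratio of the two Quillen metrics is defined, and
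\[
\log\frac{\|\cdot\|^2_{Q,(X,\w')}}{\|\cdot\|^2_{Q,(X,\w)}}=\int_{X^\circ}\tTd(\w,\w')\wedge\ch(E).
\]
\end{itemize}
Both integrals converge absolutely.
\end{thm}

Part i) is a secondary form of the Pardon-Stern theorem. Part ii) is the counterpart of the invariance theorem of \cite{MV}. There the change of metric must vanish to order one more than the dimension of the edge, while here first order suffices for every $\Sigma$.

To our knowledge, holomorphic torsion has previously been defined only on singular spaces with a good local model. These include curves, where the heat expansion is due to Br\"uning and Lesch \cite{BL}, and orbifolds, treated by Ma \cite{Ma}. On general varieties, Li and Tian \cite{LT} bounded the scalar heat kernel. Bei proved discreteness and spectral convergence for $(n,0)$-forms \cite{Bei1}, \cite{Bei2}, and studied the whole complex for isolated singularities \cite{Bei3}. The results of \cite{BB}, \cite{Bi} and \cite{Yo} concern a different question, namely the behaviour of the Quillen metrics of smooth fibres near a singular one.

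Theorem~\ref{main} follows from two technical results. A subscript $s$ refers to $(M,\w_s)$ if $s>0$, and to $(X,\w)$ if $s=0$.

\begin{thm}\label{unif}
If $\xi$ is admissible, then uniformly for $s\in[0,1]$ and $t\in(0,1]$,
\[
\theta_{\xi,s}(t)=a_s\,t^{-1}+b+O(t^c).
\]
Here $a_s$ and $b$ are the characteristic numbers of $M$ which occur in the smooth theory.
\end{thm}

\begin{thm}\label{limit}
In both cases of Theorem~\ref{main}, the relative zeta functions of $M$ converge as $s\to0$, locally uniformly on $\{\re z>-c\}\setminus\{1\}$, to a continuation of that of $X$. The Quillen metrics in case i), and their ratios in case ii), converge to those of $X$.
\end{thm}

We never expand an individual heat trace. The difficulty is then that the singular set may contribute as much as $t^{-\dim_\C\Sigma}$ in each degree, and all of this must be shown to cancel. On a smooth manifold such cancellations come from Getzler's rescaling of the Clifford variables \cite{Ge}. We rescale each Clifford variable at its own rate, which is read off from a Lipschitz stratification in the sense of Mostowski \cite{Mo}. We also let the rescaling parameters be complex. The supertrace is then a bounded holomorphic function on a large polydisc which vanishes on the coordinate hyperplanes, and the cancellation follows from the Schwarz lemma.

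There are two situations in which admissibility is automatic.

\begin{cor}\label{cor}
{\rm a)} Let $F,F'$ be flat unitary bundles of equal rank on $X$. The Quillen metric on $\dH(F-F')$ is independent of $\w$, and equals that of $M$ for any K\"ahler metric on $M$.

{\rm b)} Suppose that $\Sigma$ is finite, and fix a norm on $\dH(\calO_X)$. Since $E-\calO_X^{\rk E}$ is admissible, every line $\dH(E)$ acquires a Quillen metric. There are real numbers $m_p$, $p\in\Sigma$, such that for every complex manifold $S$ and every Hermitian bundle $\mathcal E$ on $X\times S$, this metric is smooth over $S$ and
\[
c_1\big(\dH(\mathcal E),\|\cdot\|_Q\big)=\Big[\int_{X^\circ}\Td(\w)\wedge\ch(\mathcal E)\Big]^{(1,1)}+\sum_{p\in\Sigma}m_p\,c_1\big(\mathcal E|_{\{p\}\times S}\big).
\]
\end{cor}

Part a) extends the invariance theorem of \cite{RS} to all projective varieties. Part b) extends Quillen's curvature formula to all isolated singularities, and so to every normal projective surface. We do not prove that the zeta function of a single bundle continues to $z=0$. In the situation of b), the only thing left undetermined is therefore the norm on $\dH(\calO_X)$.

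The plan of the paper is as follows. In \S\ref{geom} we collect the properties of $\w_s$ and its Laplacian which are uniform in $s$. The cancellation estimate is proved in \S\ref{cancel}, and is turned into heat trace asymptotics in \S\ref{asym}. The results on Quillen metrics are deduced in \S\ref{torsion}. The Appendix constructs the vector fields on which the rescaling is based.

\section{Projective varieties and the Kodaira Laplacian}\label{geom}

Except in \S\ref{maxext}, all analysis takes place on the smooth manifold $(M,\w_s)$ with $0<s\le1$. The constants $C$ and $K$ may change from line to line, but they never depend on $s$, on $t$, or on a point of $M$. They are also uniform as $\w$ ranges over a segment of K\"ahler forms. We put $m=2n$ and usually omit $\pi^*$.

\subsection{The degenerating metrics}
Embed $\PP^N$ in a Euclidean space $\R^a$ by sending a line to its orthogonal projector, scaled to be isometric for the Fubini-Study metric. Let $\iota:M\subset\PP^{N'}\to\R^b$ be the analogous embedding. We identify $M$ with
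\[
M_s=\{(\pi(x),\sqrt s\,\iota(x)):x\in M\}\subset\R^a\times\R^b .
\]
These sets form a bounded semialgebraic family, and the induced metric is uniformly equivalent to $\w_s$. Let $B(x,r)$ be the intersection of $M_s$ with the open Euclidean ball of centre $x$ and radius $r$. Its volume is at most $Cr^m$, see \cite[Ch.~5]{YC}. Put $\varrho(x)=\dist(\pi(x),\Sigma)$.

\begin{lemma}\label{bg}
There is $K_0$ with the following property. If $0<\delta\le\frac12$ and $\varrho(y)\ge\delta$, then $y$ is the centre of a holomorphic unit coordinate ball in which $\delta^{-2K_0}\w_s$ is uniformly equivalent to the Euclidean metric and has uniformly bounded derivatives of all orders. The same holds for the metric of any fixed Hermitian bundle on $M$.
\end{lemma}

\begin{proof}
By the {\L}ojasiewicz inequality, $C^{-1}\delta^K\tw\le\w_s\le C\tw$ at $y$. In a fixed finite atlas the coefficients of $\w_s$ have uniformly bounded derivatives. Choose a linear map $T$, of norm at most $C\delta^{-K/2}$, which takes $\w_s(y)$ to the standard form. The chart $w\mapsto y+\delta^{K_0}Tw$ has the required properties when $K_0$ is large.
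\end{proof}

\subsection{The Kodaira Laplacian}
The bundle $\Sp=\bigoplus_q\Lambda^{n,q}T^*M$ is a graded Clifford module. Clifford multiplication $c(v)$ is odd, skew-adjoint and parallel, and $c(v)^2=-|v|^2$. For a $(1,1)$-form $\sigma$, possibly with matrix values, let $\sN_\sigma=[\sigma\wedge,\Lambda]$ act on $\Sp$. By diagonalizing $\sigma$ one finds that
\begin{equation}\label{N}
\sN_\sigma=\tfrac12\Lambda\sigma+\kappa\sum_{i<j}\sigma(f_i,f_j)\,c(f_i)c(f_j)
\end{equation}
in any real orthonormal frame $(f_i)$, where $\kappa=\pm i/2$ is a universal constant. In particular $\sN_{\w_s}$ is multiplication by $q$. If $F$ is a Hermitian bundle on $M$ with curvature $\Theta_F$, the Bochner-Kodaira identity \cite[Ch.~VII]{De} reads
\begin{equation}\label{BK}
\Box_F=\nabla''^*\nabla''+\sN_{i\Theta_F}\qquad\text{on }\Sp\otimes F .
\end{equation}
Here $\nabla''$ is the $(0,1)$-part of the connection. If $F$ comes from $X$, the last term is bounded uniformly in $s$.

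\begin{lemma}\label{weyl}
Let $F$ be a fixed Hermitian bundle on $M$.
\begin{itemize}
\item[i)] The form $\|\nabla''\alpha\|^2$ on $H^1(M;\Sp\otimes F)$ has at most $C(1+\lambda)^K$ eigenvalues in $[0,\lambda]$.
\item[ii)] For $0<r\le1$, the same form on $H^1_0(B(x,r);\Sp)$ has at most $C(1+r^2\lambda)^K$ eigenvalues in $[0,\lambda]$.
\item[iii)] Given $\eta>0$, there is $\delta>0$ independent of $s$ such that $\int_{\varrho<\delta}|\alpha|^2\le\eta\,(\|\alpha\|^2+\|\nabla''\alpha\|^2)$ on $H^1(M;\Sp\otimes F)$.
\end{itemize}
\end{lemma}

\begin{proof}
The map $\gamma\mapsto\w_s^q\wedge\gamma/q!$ is a parallel isometry from $\Lambda^{n-q,0}$ to $\Lambda^{n,q}$. We may therefore consider the form $\|\db\gamma\|^2$ on $(n-q,0)$-forms. This form changes by a bounded factor under a quasi-isometry.

Any linear coordinates $Z$ on $\C^{N+1}$ and $W$ on $\C^{N'+1}$ define Fubini-Study forms $\w^Z$ and $\w^W$. They also define a metric of curvature $\w^Z+\w^W$ on $H=\calO(1,1)|_M$. For $0<\mu\le1$, give $M$ the K\"ahler form $\Omega=\w^Z+\mu\w^W$. List the $H^2$-valued holomorphic one-forms
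\[
(Z_idZ_j-Z_jdZ_i)W_kW_l\ \ (i<j),\qquad \sqrt\mu\,(W_kdW_l-W_ldW_k)Z_iZ_j\ \ (k<l)
\]
as $\vartheta_\nu$. They satisfy $\sum i\vartheta_\nu\wedge\bar\vartheta_\nu=\Omega$. Let $\vartheta_I$ run over the ordered products of $q$ of these forms with $k$ of the sections $Z_iW_j$, and put $u_I=\gamma\wedge\vartheta_I$. These are $(n,0)$-forms with values in $F\otimes H^{2q+k}$, and pointwise
\begin{equation}\label{tight}
\sum_I|u_I|^2=q!\,|\gamma|^2,\qquad \sum_I|\db u_I|^2=q!\,|\db\gamma|^2 .
\end{equation}
Suppose that $i\Theta_F\ge-C_F(\w^Z+\w^W)$ in the sense of Nakano, and that $k>C_F$. By \eqref{BK}, the Laplacian of $F\otimes H^{2q+k}$ on $(n,1)$-forms is at least $k-C_F$. Hence $\|\db\gamma\|^2\ge(k-C_F)\|\gamma\|^2$ whenever all the $u_I$ are orthogonal to the holomorphic forms. There are $O(k^{N+N'})$ distinct $\vartheta_I$, so this imposes $O(k^{N+N'+n})$ linear conditions on $\gamma$, independently of $Z$, $W$ and $\mu$.

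The standard coordinates with $\mu=s$ give i). They also give ii) when $r$ is at least a small constant $r_0$. For $r<r_0$, make a unitary change of coordinates so that $\pi(x)=[1:0:\dots:0]$, and then replace $Z_0$ by $rZ_0$. If $r\ge r_0\sqrt s$, keep $W$ and take $\mu=\min(1,s/r^2)$. Otherwise rescale $W$ in the same manner by $r/\sqrt s$, and take $\mu=1$. In both cases $\Omega$ is uniformly equivalent to $r^{-2}\w_s$ on $B(x,r)$. Since $C_F=0$ for the trivial bundle, ii) follows.

For iii), use the standard coordinates with $\mu=s$ and $k=0$. The density $|u|^2dV$ of an $(n,q)$-form decreases when the metric increases, and does not depend on the metric if $q=0$. By \eqref{tight} and G\aa rding's inequality, $\|\gamma\|+\|\db\gamma\|$ therefore controls the $u_I$ in the Sobolev space $H^1$ of a fixed metric on $M$. The claim follows from the Sobolev and H\"older inequalities.
\end{proof}

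\subsection{The maximal extension}\label{maxext}
By the monotonicity just used, an $(n,q)$-form which is $L^2$ for $\w$ is $L^2$ for $\w_s$. An equation $\db u=v$ between $L^2$ forms extends across an analytic set \cite[Ch.~VIII, Lemma~7.3]{De}. Thus the complex of $\db_{\max}$ on $X^\circ$ is a subcomplex of the $L^2$ complex of $M$. The Pardon-Stern theorem \cite{PS}, see also \cite{Ru}, states that this inclusion is a quasi-isomorphism of complexes of fine sheaves on $X$. It therefore induces an isomorphism in cohomology with coefficients in any $E$.

\begin{prop}\label{conv}
The operators $\Box^q$ on $X$ have discrete spectrum. As $s\to0$, each eigenvalue of $\Box^q_s$ converges to the corresponding eigenvalue of $\Box^q$, and the $L^2$ metrics on cohomology converge. In particular, the positive eigenvalues are bounded away from $0$ uniformly in $s$.
\end{prop}

\begin{proof}
Let $\alpha_{k,s}$ be an orthonormal eigenbasis, with increasing eigenvalues $\lambda_k(s)$. Test forms supported in $X^\circ$ bound each $\lambda_k(s)$ from above. By Lemma~\ref{weyl}~i), $\lambda_k(s)\to\infty$ as $k\to\infty$, uniformly in $s$. By elliptic regularity, any sequence $s\to0$ has a subsequence along which every $\lambda_k(s)$ converges and $\alpha_{k,s}\to\alpha_k$ in $C^\infty_{\mathrm{loc}}(X^\circ)$. The $\alpha_k$ are orthonormal by Lemma~\ref{weyl}~iii). They are complete, because for $v\in C_0^\infty(X^\circ)$ we have
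\[
\sum_{k>l}|\langle v,\alpha_{k,s}\rangle_s|^2\le C_v/\lambda_{l+1}(s).
\]

Suppose that $\beta_s$ is bounded in $L^2(\w_s)$ and converges locally to $\beta$. Then $\beta\in L^2(\w)$, and by monotonicity $\langle\beta_s,v\rangle_s\to\langle\beta,v\rangle_0$ for every $v\in L^2(\w)$. For $v$ in the domain of $\db_{\max}$, we may thus pass to the limit in $\langle\beta_s,\db v\rangle_s=\langle\db^*\beta_s,v\rangle_s$, with $\beta_s=\alpha_{k,s}$ or $\beta_s=\db\alpha_{k,s}$. This shows that $\alpha_k$ and $\db\alpha_k$ lie in the domain of $(\db_{\max})^*$. Hence the $\alpha_k$ are an eigenbasis for $\Box^q$, and the limiting eigenvalues do not depend on the subsequence.

By the Pardon-Stern theorem, the dimension $h$ of the kernel is the same for $s=0$ as for $s>0$. The class of $v\in\ker\Box^q$ has squared norm $\sum_{k\le h}|\langle v,\alpha_{k,s}\rangle_s|^2$ for $\w_s$, and this tends to $\|v\|_0^2$.
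\end{proof}

Together with Lemma~\ref{weyl}~i), this gives $\theta_{E,s}(t)\to\theta_{E,0}(t)$ for $t>0$, and $\zeta_{E,s}(z)\to\zeta_{E,0}(z)$ for $\re z\gg0$.

\subsection{Lipschitz frames}
The next statement contains all that we use about the geometry of the singularities. It is proved in the Appendix. Informally, $d_i(x)$ is the scale below which $M_s$ looks like a product with $\R^i$ near $x$.

\begin{prop}\label{frames}
There are $1$-Lipschitz functions $1\ge d_1\ge\dots\ge d_m\ge0$ on $M_s$ with the following properties.
\begin{itemize}
\item[i)] Let $x\in M_s$. For each $i$ with $d_i(x)>0$ there is a vector field $v_i$ on $\R^{a+b}$, with Lipschitz constant at most $C/d_i(x)$, which is tangent to $M_s$, to $\R^a\times\{0\}$ and to $\Sigma_{\mathrm{reg}}\times\R^b$. The vectors $v_i(x)$ are orthonormal for $\w_s$.
\item[ii)] If $0<r\le\frac12$ and $\{x_\alpha\}\subset M_s$ is $r/4$-separated, then
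\[
\sum_\alpha\prod_{i=1}^m\min\big(1,r/d_i(x_\alpha)\big)\le C|\log r|^m .
\]
\end{itemize}
\end{prop}

We draw two consequences. First, the $\R^b$-component of $v_i$ vanishes on $\R^a\times\{0\}$, so
\begin{equation}\label{second}
|v_i(x)|_{s\tw}\le C\sqrt s/d_i(x).
\end{equation}
Next, call a smooth form $\beta$ on $\PP^N$ \emph{admissible} if its pullback to $\Sigma_{\mathrm{reg}}$ vanishes. If $\xi$ is admissible, then a partition of unity shows that $\ch(\xi)$ is the restriction of such a form. Extend $\beta$ to $\R^a$ and pull it back to $\R^{a+b}$. On bounded sets the fields $d_i(x)v_i$ are uniformly bounded and uniformly Lipschitz. Evaluating $\beta$ on them gives a uniformly Lipschitz function which vanishes on $\Sigma\times\R^b$. Therefore, for every set $I$ of indices with $d_i(x)>0$,
\begin{equation}\label{beta}
|\beta(v_I(x))|\le C\|\beta\|_{C^1}\,\varrho(x)\prod_{i\in I}d_i(x)^{-1}.
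\end{equation}

\section{Cancellation in the heat kernel}\label{cancel}

In this section $t$ is small, and we put
\[
\ell=|\log t|,\qquad r=\ell\sqrt t .
\]
We work on a single ball $B=B(x,r)$.

\subsection{Slow directions}
Put $\e_i=r/d_i(x)$, so that $r\le\e_1\le\e_2\le\cdots$. Fix a small constant $\e_0\le\frac12$, and let $1,\dots,k$ be the indices with $\e_i\le\e_0$. We allow $k=0$.

Choose an isometric embedding of $(\PP^N,\w)$ in a Euclidean space, by Nash's theorem. For a segment of forms, take a weighted direct sum of embeddings for the two endpoints. Its product with the identity of $\R^b$ is an isometric embedding $\Phi$ of $(M,\w_s)$.

\begin{lemma}\label{slow}
There are orthonormal Lipschitz vector fields $e_1,\dots,e_k$ on $B$ with $e_i(x)=v_i(x)$ and
\[
|d\Phi(e_i)-d\Phi(e_i(x))|\le C\e_i,\qquad |\nabla e_i|\le C\e_i/r,\qquad|\langle\nabla e_i,e_j\rangle|\le C\e_i\e_j/r .
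\]
\end{lemma}

\begin{proof}
Let $D=\mathrm{diag}(\e_1,\dots,\e_k)$, and write $\mathsf O$ for any matrix function $f$ on $B$ with $|f|+r|df|\le C$. The matrix $V$ with columns $d\Phi(v_i)$ has the form $A+\mathsf OD$, where $A=V(x)$ and $A^TA=1$. If $\e_0$ is small, then $(A^TV)^{-1}=1+\mathsf OD$. Hence
\[
V':=V(A^TV)^{-1}=A+UD,\qquad U=\mathsf O,\quad A^TU=0 .
\]
The Gram matrix of $V'$ is $G=1+DU^TUD$, so $G^{\pm1/2}=1+D\mathsf OD$. The columns of $e=V'G^{-1/2}=A+\mathsf OD$ are orthonormal and tangent to $\Phi(M)$. Finally,
\[
e^Tde=G^{-1/2}DU^T(dU)DG^{-1/2}+G^{1/2}d(G^{-1/2})=D\cdot O(1/r)\cdot D .\qedhere
\]
\end{proof}

Write $c_i=c(e_i)$. Conjugations by the $c_i$ are commuting involutions. Thus an even endomorphism $Q$ of $\Sp|_B$ decomposes as $Q=\sum_{I\subset\{1,\dots,k\}}Q^I$, where $Q^I$ anticommutes with $c_i$ for $i\in I$ and commutes with $c_i$ otherwise. For $w\in\C^k$ define
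\[
Q(w)=\sum_Iw^IQ^I,\qquad \|Q\|_\e=\sum_I\e^{-I}\sup_B|Q^I| .
\]
Then $Q(1,\dots,1)=Q$, and $Q(w)$ commutes with $c_i$ when $w_i=0$. Moreover $|Q(w)|\le\|Q\|_\e$ on the polydisc
\[
\Pi=\{w:|w_i|\le1/\e_i\}.
\]
For example, \eqref{N}, \eqref{second} and Lemma~\ref{slow} give
\begin{equation}\label{ins}
\|\sN_{s\tw}\|_\e\le C(1+s/r^2).
\end{equation}

Now write $\nabla e_i=\sum_j\gamma_{ij}e_j+n_i$, with $n_i$ orthogonal to all the $e_j$, and set
\[
\Gamma=\tfrac14\sum_{i,j}\gamma_{ij}c_ic_j+\tfrac12\sum_ic_i\,c(n_i).
\]
The Clifford relations give $[\Gamma,c_i]=c(\nabla e_i)$. Together with Lemma~\ref{slow}, this yields
\begin{equation}\label{Gamma}
[\nabla-\Gamma,c_i]=0,\qquad\|\Gamma\|_\e\le C/r .
\end{equation}

\subsection{Local heat operators}
Consider sections of $\Sp\otimes\C^p$ which lie in $H^1_0(B)$. Let $P$ be the operator defined by the form
\begin{equation}\label{form}
\langle(\nabla''+A_1)\alpha,(\nabla''+A_2)\beta\rangle+\langle W\alpha,\beta\rangle ,
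\end{equation}
where $A_1$, $A_2$ and $W$ are bounded measurable bundle maps. We measure such a triple by the norm $\sup(\sqrt t|A_1|+\sqrt t|A_2|+t|W|)$.

\begin{lemma}\label{trace}
The operator $e^{-tP}$ is a trace class valued holomorphic function of $(A_1,A_2^*,W)$. On bounded sets of triples, its trace norm and its Lipschitz constant are at most $C\ell^K$.
\end{lemma}

\begin{proof}
Let $P_0$ be the operator of the zero triple. For a suitable $C$, the form of $tP+C$ is uniformly sectorial, and its real part is uniformly equivalent to the form of $1+tP_0$. Hence $\|(1+tP_0)^{1/2}e^{-tP/j}\|\le C_j$. For large $j$, H\"older's inequality and Lemma~\ref{weyl}~ii) give
\[
\|e^{-tP}\|_1\le C\Tr(1+tP_0)^{-j/2}\le C(r^2/t)^K .
\]
Holomorphy in operator norm is standard \cite[Ch.~VII \S4, Ch.~IX \S2]{Ka}, and the bound upgrades it to holomorphy in trace norm. The Lipschitz estimate follows from Cauchy's inequality.
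\end{proof}

\subsection{The cancellation estimate}
Let $E$ be a Hermitian bundle on $X$, let $A$ be an imaginary one-form on $B$, and let $u\in\C$. Let $P_E^u$ be the operator on $\Sp\otimes E$ over $B$ defined by \eqref{form}, with
\[
A_1=uA'',\qquad A_2=\bar uA'',\qquad W=\sN_{i\Theta_E}.
\]
Thus $P^0_E$ is the Dirichlet realization of $\Box_E$. For $\xi=E-E'$, we write $\Str_\xi$ for the difference of the supertraces for $E$ and $E'$.

\begin{prop}\label{key}
Suppose that $|uA|\le C/r$, and let $Q$ be an even measurable endomorphism of $\Sp|_B$. Then
\[
|\Str(Qe^{-tP^u_E})|\le C\|Q\|_\e\,\ell^K\e_1\cdots\e_k .
\]
If $\xi$ is admissible, then
\[
|\Str_\xi(Qe^{-tP^u})|\le C\big(\varrho(x)+t^{1/4}\big)\|Q\|_\e\,\ell^K\e_1\cdots\e_k .
\]
\end{prop}

\begin{proof}
Assume that $\|Q\|_\e=1$. Trivialize $E$ over $B$ by a unitary frame coming from an open set of $\PP^N$, so that its connection form $A_E$ is bounded. Let $P_E(w)$ be the operator with
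\[
A_1=(uA+A_E+\Gamma(w)-\Gamma)'',\quad A_2=(\bar uA+A_E+\Gamma(\bar w)-\Gamma)'',\quad W=\sN_{i\Theta_E}(w).
\]
By \eqref{Gamma} and $\e_i\ge r$, these triples are uniformly bounded for $w\in\Pi$. So
\[
f_E(w)=\Str\big(Q(w)e^{-tP_E(w)}\big)
\]
is holomorphic and bounded by $C\ell^K$ on $\Pi$. When $w_i=0$, the odd unitary operator $c_i$ commutes with $Q(w)$, and by \eqref{Gamma} it preserves the form of $P_E(w)$. The supertrace then vanishes. Hence $f_E$ is divisible by $w_1\cdots w_k$. The maximum principle for the quotient, evaluated at $w=(1,\dots,1)$, gives the first estimate.

For the second estimate we isolate the dependence on $E$. Let $1,\dots,k'$ be the indices with $\e_i\le t^{1/4}$, and set
\[
\mathsf F(w)=\kappa\sum_{i<j\le k'}w_iw_j\,c_ic_j\otimes i\Theta_E\big(e_i(x),e_j(x)\big).
\]
On $\Pi$ we have $t|\mathsf F(w)|\le C$, and we claim that
\[
t\,|\sN_{i\Theta_E}(w)-\mathsf F(w)|\le Ct^{1/4}.
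\]
Indeed, by \eqref{N} only components with $|I|\le2$ occur. Those with $|I|\le1$ contribute at most $Ct/r$. Those with $I=\{i,j\}$ and $j>k'$ contribute at most $Ct/(rt^{1/4})$. In the remaining ones, freezing the coefficient at $x$ costs $Ct(\e_i+\e_j)/\e_i\e_j\le Ct/r$, by Lemma~\ref{slow}.

Write $P(w)$ for the operator $P_{\calO}(w)$ of the trivial line bundle. By the claim and Lemma~\ref{trace}, replacing $P_E(w)$ by $P(w)\otimes1+\mathsf F(w)$ changes $f_E$ by at most $Ct^{1/4}\ell^K$ on $\Pi$.

Next we compute modulo the ideal $\mathcal J=(w_1^2,\dots,w_{k'}^2)$ of power series. The commutator $[c_i,e^{-\tau P(w)}]$ vanishes when $w_i=0$, so $[\mathsf F,e^{-\tau P}]\in\mathcal J$. Integrating
\[
\frac d{d\tau}\Big(e^{-(t-\tau)(P+\mathsf F)}e^{-\tau P}e^{-\tau\mathsf F}\Big)=e^{-(t-\tau)(P+\mathsf F)}\,[\mathsf F,e^{-\tau P}]\,e^{-\tau\mathsf F}
\]
shows that $e^{-t(P+\mathsf F)}\equiv e^{-tP}e^{-t\mathsf F}$. Modulo $\mathcal J$, the elements $w_ic_i$ with $i\le k'$ anticommute and have square zero. Consequently
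\[
\tr_Ee^{-t\mathsf F(w)}\equiv b_E(w):=\sum_{I\subset\{1,\dots,k'\}}(-2\pi\kappa t)^{|I|/2}\,\ch(E)\big(e_I(x)\big)\,w^Ic_I .
\]
If $\xi$ is admissible, then \eqref{beta} gives $|b_E-b_{E'}|\le C\varrho(x)\sum_I(\sqrt t/r)^{|I|}\le C\varrho(x)$ on $\Pi$.

We have now written $f_E-f_{E'}=f_1+f_2+f_3$. Here $f_1$ is the error made in the replacement above, and $f_2=\Str\big(Q(w)e^{-tP(w)}(b_E-b_{E'})\big)$. On $\Pi$,
\[
|f_1|\le Ct^{1/4}\ell^K,\qquad|f_2|\le C\varrho(x)\ell^K,\qquad |f_3|\le C\ell^K,\quad f_3\in\mathcal J .
\]
Each of the three functions vanishes when some $w_i=0$, for the same reason as $f_E$. The maximum principle disposes of $f_1$ and $f_2$. Every monomial of $f_3$ is divisible by $w_i\,w_1\cdots w_k$ for some $i\le k'$. Summing Cauchy's inequalities therefore gives
\[
|f_3(1,\dots,1)|\le C\ell^K\e_1\cdots\e_k\sum_{i\le k'}\e_i\le Ct^{1/4}\ell^K\e_1\cdots\e_k .\qedhere
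\]
\end{proof}

\section{Heat trace asymptotics}\label{asym}

We now study the function
\[
f(t)=\Str_\xi\big(\sN_\sigma e^{-t\Box_s}\big)
\]
under one of the following hypotheses:
\begin{itemize}
\item[(A)] $\xi$ is admissible, and $\sigma$ is either $\pi^*\w$ or $s\tw$;
\item[(B)] $\xi=E$ is arbitrary, and $\sigma$ is a closed real $(1,1)$-form on $\PP^N$ which vanishes at each point of $\Sigma$.
\end{itemize}
Let $K_0$ be as in Lemma~\ref{bg}, and put
\[
K_1=(2n+4)K_0,\qquad c_1=\min\big(\tfrac14,\tfrac1{K_1+1}\big),\qquad \nu=c_1/2,\qquad c=c_1/3 .
\]
Fix a small $\tau>0$ and let $t\in[\tau/4,\tau]$. We first approximate $f$ on this interval by a polynomial in $1/t$.

\subsection{Localization}
Choose a maximal $r/4$-separated set $\{x_\alpha\}\subset M_s$, and a partition of $M$ into Borel sets $M_\alpha\subset B(x_\alpha,r/2)$. The number of these sets is $O(t^{-K})$. Let $F$ be a fixed Hermitian bundle on $M$, and let $P=\nabla''^*\nabla''+W$ on $\Sp\otimes F$, with $W$ self-adjoint and $|W|\le C/t$. If $P_\alpha$ is its Dirichlet realization on $B_\alpha=B(x_\alpha,r)$, then
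\begin{equation}\label{loc}
\big\|1_{M_\alpha}\big(e^{-tP}-e^{-tP_\alpha}\big)\big\|_1=O(t^\infty).
\end{equation}
This is the finite propagation argument of \cite{CGT}. For $P'=tP+C\ge0$, write
\[
e^{-P'}=(4\pi)^{-1/2}\int e^{-y^2/4}\cos(y\sqrt{P'})\,dy ,
\]
and cut the integral off smoothly at $|y|\le\ell/C$. The main terms for $P$ and $P_\alpha$ agree on sections supported in $M_\alpha$. The remainder is a function $\psi(P')$ with $(1+\lambda)^j\psi(\lambda)=O(t^\infty)$ for every $j$. Its trace norm is $O(t^\infty)$ by Lemma~\ref{weyl}~i), and the same holds for $P_\alpha$ by the min-max principle.

\subsection{The leading term}
The function $f$ has a topological term of order $1/t$, as in \cite[II]{BGS}. We remove it by means of the index theorem. Up to a constant factor, a closed real $(1,1)$-form on $\PP^N$ is the curvature $i\Theta_L$ of a Hermitian line bundle. We may therefore assume that we are in one of three cases:
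\begin{itemize}
\item[(1)] $\sigma=i\Theta_L$, with $L$ a bundle on $\PP^N$; we put $\mu=1$;
\item[(2)] $\sigma=s\tw$ and $s\ge\tau^{1-\nu}$; we put $L=\calO(0,1)$ and $\mu=s$;
\item[(3)] $\sigma=s\tw$ and $s<\tau^{1-\nu}$.
\end{itemize}

In the first two cases $\sigma=\mu\,i\Theta_L$. For an integer $u$, let
\[
P^u=\nabla''^*\nabla''+\sN_{i\Theta_E}\qquad\text{on }\Sp\otimes E\otimes L^u .
\]
By \eqref{BK} we have $\Box_{E\otimes L^u}=P^u+u\mu^{-1}\sN_\sigma$. On $B_\alpha$, the radial gauge of the ambient projective space gives $L$ a connection form with $|A|\le Cr/\mu$. In case (2) this uses that $B_\alpha$ lies in a ball of radius $Cr/\sqrt s\ll1$ in $\PP^{N'}$. Thus $P^u_\alpha$ is the operator of Proposition~\ref{key}, and that proposition applies to all complex $u$ with $|u|\le\mu/r^2$. Note that $\mu/r^2\ge t^{-\nu/2}$.

For $J\ge n$, choose numbers $\gamma_0,\dots,\gamma_J$ such that $\mathcal Dp:=\sum_{u=0}^J\gamma_up(u)$ equals $p'(0)$ for all polynomials of degree at most $J$.

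\begin{lemma}\label{lead}
Let $\chi(u)=\chi(M,K_M\otimes E\otimes L^u)$. If $J$ is large enough, then in cases (1) and (2)
\[
\Str(\sN_\sigma e^{-t\Box_E})=-\frac{\mu\,\chi'(0)}t+\frac\mu t\sum_{u=0}^J\gamma_u\Str e^{-tP^u}+O(t).
\]
\end{lemma}

\begin{proof}
Consider
\[
G(u,v)=\sum_\alpha\Str\big(1_{M_\alpha}e^{-t(P_\alpha^u+v\mu^{-1}\sN_\sigma)}\big),\qquad g(v)=\Str e^{-t(\Box_E+v\mu^{-1}\sN_\sigma)}.
\]
Both are holomorphic and $O(t^{-K})$ for $|u|,|v|\le t^{-\nu/2}$. For $G$ this is Lemma~\ref{trace}, and for $g$ it is the same argument with Lemma~\ref{weyl}~i). If $J$ is large, then $\mathcal Dh=h'(0)+O(t^2)$ for any function $h$ with these properties. It follows that
\[
\mathcal D[G(u,u)]=\mathcal D[G(u,0)]+\mathcal D[G(0,u)]+O(t^2).
\]
For $u=0,\dots,J$, we apply \eqref{loc} and the McKean-Singer formula. Up to $O(t^\infty)$, they give $G(u,u)=\chi(u)$, $G(u,0)=\Str e^{-tP^u}$ and $G(0,u)=g(u)$. Since $\chi$ is a polynomial of degree at most $n$, and $g'(0)=-t\mu^{-1}\Str(\sN_\sigma e^{-t\Box_E})$, the lemma follows.
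\end{proof}

Define a function on $M$ by
\[
g_t(y)=\begin{cases}\dfrac\mu t\displaystyle\sum_u\gamma_u\str_\xi e^{-tP^u}(y,y)&\text{in cases (1) and (2)},\\[2mm]
\str_\xi\big(\sN_\sigma e^{-t\Box}(y,y)\big)&\text{in case (3)}.\end{cases}
\]
In every case $f(t)=\mathrm{const}/t+\int_Mg_t+O(t)$. We split this integral at $\varrho=\delta:=\tau^{c_1}$. Note that $\delta\ge t^{1/4}\ge r$.

\subsection{The singular region}
We claim that
\begin{equation}\label{near}
\Big|\int_{\varrho<\delta}g_t\Big|\le C\delta\,t^{-\nu}\ell^K .
\end{equation}
Let $Q_\alpha$ be the indicator function of $M_\alpha\cap\{\varrho<\delta\}$. If it is nonzero, then $\varrho\le C\delta$ on $B_\alpha$. Write $\pi_\alpha$ for the product $\e_1\cdots\e_k$ attached to $B_\alpha$.

In cases (1) and (2), put $h(u)=\Str_\xi(Q_\alpha e^{-tP_\alpha^u})$. Under hypothesis (A), Proposition~\ref{key} gives $|h(u)|\le C\delta\ell^K\pi_\alpha$ for $|u|\le\mu/r^2$. Under hypothesis (B), the radial gauge satisfies $|A|\le C\delta r$, so $|h(u)|\le C\ell^K\pi_\alpha$ for $|u|\le1/(\delta r^2)$. Since $\mathcal D$ annihilates constants, in either event Cauchy's inequality gives
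\[
\frac\mu t\,|\mathcal Dh|\le C\,\frac{r^2}t\,\delta\,\ell^K\pi_\alpha .
\]
In case (3), apply Proposition~\ref{key} with $u=0$ and $Q=Q_\alpha\sN_\sigma$. By \eqref{ins}, the result is at most $C\delta t^{-\nu}\ell^K\pi_\alpha$. Finally, $\sum_\alpha\pi_\alpha\le C\ell^m$ by Proposition~\ref{frames}~ii). This proves \eqref{near}.

\subsection{The regular region and the expansion}
The operators $P^0,\dots,P^J$ are of Laplace type and are uniformly bounded below. Let $\varrho(y)\ge\delta$. By Lemma~\ref{bg} and finite propagation speed, the usual local heat expansion at $y$ holds uniformly in the rescaled time $t\delta^{-2K_0}$. Truncating it after the term $t^j$, for $j=0$ or $1$, leaves an error $O(t^{j+1}\delta^{-K_1})$. Hence $\int_{\varrho\ge\delta}g_t$ is a polynomial in $1/t$ of degree at most $n+1$, up to $O(t\delta^{-K_1})$.

We combine this with \eqref{near} and take $\tau=2^{-j}$. This gives polynomials $p_j$ of degree at most $n+1$ such that
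\[
|f(t)-p_j(1/t)|\le C2^{-jc},\qquad 2^{-j-2}\le t\le2^{-j}.
\]
Consecutive intervals overlap, so the coefficient of $t^{-l}$ in $p_j-p_{j+1}$ is $O(2^{-j(c+l)})$. Therefore the $p_j$ converge, and their limit satisfies the same estimate on every interval. Its coefficients are bounded uniformly in $s$, because $f$ is uniformly bounded on compact subsets of $(0,1]$. We have proved the following.

\begin{thm}\label{expansion}
Under either hypothesis (A) or (B), there are polynomials $p_s$ of degree at most $n+1$, with uniformly bounded coefficients, such that
\[
\big|\Str_\xi(\sN_\sigma e^{-t\Box_s})-p_s(1/t)\big|\le Ct^c,\qquad s,t\in(0,1].
\]
\end{thm}

\begin{proof}[Proof of Theorem~\ref{unif}]
The number operator is $\sN_{\pi^*\w}+\sN_{s\tw}$, so Theorem~\ref{expansion} applies to $\theta_{\xi,s}$. For fixed $s>0$, it is known that $\theta_{\xi,s}(t)=a_s/t+b+O(t)$ \cite[II, Theorem~2.16]{BGS}. Here $a_s$ is a universal multiple of $\int_M\w_s\wedge\Td\wedge\ch(\xi)$, and $b$ is a characteristic number of $M$ and $\xi$. This identifies the polynomial. The case $s=0$ follows from Proposition~\ref{conv}.
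\end{proof}

\section{Quillen metrics and the metric anomaly}\label{torsion}

\subsection{Passing to the limit}
We first prove Theorem~\ref{limit}. In case i), put $Z_s=\zeta_{\xi,s}$. By Proposition~\ref{conv}, $\theta_{\xi,s}(t)-\theta_{\xi,s}(\infty)$ decays exponentially, uniformly in $s$. By Theorem~\ref{unif}, the functions $(z-1)Z_s(z)$ are therefore holomorphic and locally uniformly bounded on $\re z>-c$.

In case ii), put $\sigma=\w'-\w$, and let $Z_s$ be the difference of the zeta functions for $\w_s+\pi^*\sigma$ and $\w_s$. Let $\Box_{u,s}$ be the Laplacian of $\w_s+u\pi^*\sigma$, for $0\le u\le1$. The $u$-derivative of the inner product on $(n,q)$-forms is represented by $-\sN_\sigma$, so $\partial_u\db^*=-[\db^*,\sN_\sigma]$. As in \cite{RS}, it follows that
\[
\partial_u\Str\big(q\,e^{-t\Box_{u,s}}\big)=t\Str\big(\sN_\sigma\Box_{u,s}e^{-t\Box_{u,s}}\big)=-t\,\partial_t\Str\big(\sN_\sigma e^{-t\Box_{u,s}}\big).
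\]
With $\Psi_s(t)=\int_0^1\Str(\sN_\sigma e^{-t\Box_{u,s}})\,du$, we obtain
\[
Z_s(z)=\frac z{\Gamma(z)}\int_0^\infty t^{z-1}\big(\Psi_s(t)-\Psi_s(\infty)\big)\,dt .
\]
The metrics involved are uniformly quasi-isometric to $\w_s$, so the spectral gap is uniform in $u$ and $s$. By Theorem~\ref{expansion}, the $Z_s$ are locally uniformly bounded on $\re z>-c$ away from the positive integers. By the classical expansion quoted above, their only possible pole there is a simple one at $z=1$. So the functions $(z-1)Z_s(z)$ are again holomorphic and locally uniformly bounded.

In both cases $Z_s\to Z_0$ for $\re z\gg0$. Vitali's theorem gives the continuation of $Z_0$, and shows that $Z_s'(0)\to Z_0'(0)$. The $L^2$ metrics converge by Proposition~\ref{conv}. This proves Theorem~\ref{limit}.

\subsection{The Bott-Chern integrals}
For K\"ahler forms $\eta_0,\eta_1$ on $M$, the anomaly formula \cite[Theorem~0.2]{BGS} states that on $\dH(E)$
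\begin{equation}\label{anomaly}
\log\frac{\|\cdot\|^2_{Q,\eta_1}}{\|\cdot\|^2_{Q,\eta_0}}=\int_M\tTd(\eta_0,\eta_1)\wedge\ch(E).
\end{equation}
Here we have included the change of the induced metric on $K_M$. To pass to the limit in this formula, we need to control the shells $S_\delta=\{\delta\le\varrho<2\delta\}$.

\begin{lemma}\label{shell}
Let $R_s$ be $i/2\pi$ times the curvature of $\w_s$. Let $U$ be an endomorphism of $TM$ with $|U|\le1$, and let $\beta$ be a smooth form on $\PP^N$. Let $\psi$ be either $\varphi(R_s)$ or $\frac d{db}|_{b=0}\varphi(R_s+bU)$. Then for $\delta\le\frac12$,
\[
\int_{S_\delta}\big|[\psi\wedge\beta]^{\mathrm{top}}\big|\le C\|\beta\|_{C^1}|\log\delta|^m .
\]
If $\beta$ is admissible, the right side may be multiplied by $\delta$.
\end{lemma}

\begin{proof}
Let $x\in S_\delta$, and complete the vectors $v_i(x)$ to an orthonormal basis $f_1,\dots,f_m$. Since $v_i$ is a tangent Lipschitz field, the second fundamental form of $\Phi$ satisfies $|\mathrm{II}(f_i,\cdot)|\le C/d_i(x)$. The Gauss equation gives $|R_s(f_i,f_j)|\le C/d_id_j$. Also $|R_s|\le C/\rho$ by Lemma~\ref{bg}, where $\rho=\delta^{2K_0+1}$. With $d_i'=\max(d_i,\rho)$, these bounds and \eqref{beta} imply
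\[
|R_s(f_i,f_j)|\le\frac C{d_i'd_j'},\qquad|\beta(f_I)|\le\frac{C\|\beta\|_{C^1}}{\prod_{i\in I}d_i'},
\]
with an extra factor $\delta$ in the second bound if $\beta$ is admissible. Each index occurs exactly once in each term of the top degree part. So it remains to bound $\int_M\prod_i(d_i')^{-1}$. Covering $M$ by balls of radius $\rho$ and using Proposition~\ref{frames}~ii), we find that this integral is at most $C|\log\rho|^m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The continuation of the zeta functions is contained in Theorem~\ref{limit}. In case i), that theorem and \eqref{anomaly} show that the logarithm of the ratio is
\[
\lim_{s'\to0}\int_{s'}^1ds\int_M\frac d{db}\Big|_{b=0}\varphi\big(R_s+b\,\w_s^{-1}\tw\big)\wedge\ch(\xi).
\]
On $S_\delta$ we have $|\w_s^{-1}\tw|\le C\min(s^{-1},\delta^{-K})$, and the integral of this over $s\in(0,1]$ is $O(|\log\delta|)$. By Lemma~\ref{shell}, the absolute integral over $(0,1]\times S_\delta$ is $O(\delta|\log\delta|^{m+1})$. This is summable over dyadic $\delta$, and i) follows from Fubini's theorem.

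In case ii), apply \eqref{anomaly} to $\w_s$ and $\w_s+\pi^*\sigma$. The endomorphism in the Bott-Chern form is now $O(\delta)$ on $S_\delta$. Thus $S_\delta$ contributes $O(\delta|\log\delta|^m)$ in absolute value, uniformly in $s$. The integrands converge locally uniformly on $X^\circ$, and ii) follows.
\end{proof}

\subsection{Flat bundles and isolated singularities}
We finish with the proof of Corollary~\ref{cor}. In part a) the form $\ch(\xi)$ vanishes identically, so the claim follows from Theorem~\ref{main} and \eqref{anomaly}.

For part b), we first show that for all smooth forms $\beta$ on $\PP^N$,
\begin{equation}\label{current}
\lim_{s\to0}\int_M\Td(\w_s)\wedge\beta=\int_{X^\circ}\Td(\w)\wedge\beta+\sum_{p\in\Sigma}m_p\,\beta^{(0)}(p).
\end{equation}
The integral on the right exists, because $TX^\circ$ extends to a subbundle of the pullback of $T\PP^N$ on a resolution of the Nash blowup. If the degree zero part $\beta^{(0)}$ vanishes on $\Sigma$, then $\beta$ is admissible, and \eqref{current} follows from Lemma~\ref{shell}. Now let $\beta$ be a cutoff function equal to $1$ near $p$ and to $0$ near the other singular points. The difference $\Td(\w_1)-\Td(\w_s)$ is a constant multiple of $\partial\db\,\tTd(\w_s,\w_1)$. After integration by parts, only a compact subset of $X^\circ$ is involved, so the limit exists. This defines $m_p$ and proves \eqref{current}.

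By \cite[Theorem~0.1]{BGS}, the Quillen metric of $(M,\w_s)$ on $\dH(\mathcal E)$ is smooth over $S$, with first Chern form $[\int_M\Td(\w_s)\wedge\ch(\mathcal E)]^{(1,1)}$. The proof of Theorem~\ref{main} shows that $\tTd(\w_s,\w_1)\to\tTd(\w,\w_1)$ in the dual of the space of admissible forms, with its $C^1$ norm. Hence, after multiplication by constants, these metrics converge smoothly over $S$ to the Quillen metric of $X$. The curvature formula now follows from \eqref{current}. \qed

\section*{Appendix: Lipschitz stratifications}
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}

Here we prove Proposition~\ref{frames}. Lipschitz stratifications are due to Mostowski \cite{Mo}, and in the real setting to Parusi\'nski \cite{Pa1}, \cite{Pa2}. The construction of vector fields below is theirs. We include it to show that the constants are uniform.

\subsection*{Mostowski's inequalities}
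Let $Y$ be a closed semialgebraic set. Consider a stratification $\emptyset=Y^{-1}\subset Y^0\subset Y^1\subset\dots$ by closed semialgebraic sets, where each $Y^j\setminus Y^{j-1}$ is empty or a $C^1$ manifold of dimension $j$. Let $P_p$ be the orthogonal projection onto the tangent space of the stratum through $p$.

Given $p_0\in Y$, define a chain of points as follows. If $p_l$ lies in a stratum of dimension $j_l$, put $\delta_{l+1}=\dist(p_0,Y^{j_l-1})$, and let $p_{l+1}\in Y^{j_l-1}$ realize this distance. The chain stops at the point $p_h$ for which $Y^{j_h-1}$ is empty, and then $\delta_{h+1}=\infty$.

We use the following consequence of the theorem of Halupczok and Yin \cite[Theorem~1.3.5 and Definition~1.3.3~(3)]{HY}. \emph{A semialgebraic family of closed sets of constant dimension has a semialgebraic family of stratifications such that, with one constant $C$,}
\begin{equation}\label{most}
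\|(1-P_{p_0})P_{p_1}\cdots P_{p_l}\|\le\frac{C\delta_1}{\delta_{l+1}},\qquad
\|(P_{p_0}-P_{p'})P_{p_1}\cdots P_{p_l}\|\le\frac{C|p_0-p'|}{\delta_{l+1}} .
\end{equation}
The first inequality holds for $1\le l\le h$. The second holds for $0\le l\le h$ and all $p'\in Y^{j_0}\setminus Y^{j_0-1}$ with $|p_0-p'|\le\delta_1$.

\subsection*{Extension of vector fields}
Call a vector field \emph{stratified} if it is tangent to the strata. Let $v$ be a stratified $L$-Lipschitz field on a set $T$ with $Y^{j-1}\subset T\subset Y^j$. Extend it to an $L$-Lipschitz map $\tilde v$ on the ambient space, by Kirszbraun's theorem. For $p_0\in Y^j\setminus Y^{j-1}$ we have
\[
\tilde v(p_0)=\sum_{l=0}^{h-1}P_{p_1}\cdots P_{p_l}\big(\tilde v(p_l)-\tilde v(p_{l+1})\big)+P_{p_1}\cdots P_{p_h}\tilde v(p_h).
\]
The $l$-th difference has length at most $2L\delta_{l+1}$. So \eqref{most} gives
\[
|(1-P_{p_0})\tilde v(p_0)|\le CL\delta_1,\qquad|(P_{p_0}-P_{p'})\tilde v(p_0)|\le CL|p_0-p'| .
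\]
These bounds show that $p\mapsto P_p\tilde v(p)$ is $CL$-Lipschitz on $Y^j$. Indeed, the second bound handles two points whose separation is less than the distance from one of them to $Y^{j-1}$, and the first handles all other pairs. Repeating this for each larger $j$, we extend $v$ to a stratified $CL$-Lipschitz field on $Y$.

Now let $p\in Y^j\setminus Y^{j-1}$, and put $D_i(p)=\dist(p,Y^{i-1})$. We claim that there are stratified fields $v_1,\dots,v_j$ on $Y$, orthonormal at $p$, with Lipschitz constants at most $C/D_i(p)$. We argue by induction on $j$.

Any unit tangent vector at $p$, extended by zero on $Y^{j-1}$, extends to $Y$ with Lipschitz constant $C/D_j(p)$. This suffices if $Y^{j-1}$ is empty. Otherwise, let $p'\in Y^{j-1}$ be nearest to $p$, and let $C_0$ be a large constant. Consider the indices $i$ with $D_i(p)\ge C_0D_j(p)$. For these, $D_i(p')\ge D_i(p)/2$. The fields given by induction at $p'$ therefore have the required Lipschitz constants, and they are orthonormal at $p$ up to $C/C_0$. The Gram-Schmidt process, with constant coefficients, makes them orthonormal at $p$. It preserves the bounds because $D_i$ decreases with $i$. For the remaining indices we complete the basis arbitrarily, using that $1/D_j\le C_0/D_i$.

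\subsection*{Proof of Proposition~\ref{frames}}
Let $A_1=M_s$, $A_2=\R^a\times\{0\}$ and $A_3=\Sigma\times\R^b$. Let $L_1,L_2,L_3$ be the coordinate axes of $\R^3$. We apply the above to the family
\[
Y_s=\big(\R^{a+b}\times\{0\}\big)\cup\bigcup_{l=1}^3A_l\times L_l\subset\R^{a+b}\times\R^3,
\]
and set $d_i=\min(1,D_i)$ on $M_s\times\{0\}$.

A stratified field is tangent to $Y_s$ wherever $Y_s$ is a manifold. The $A_l$ are nowhere dense, so by continuity a Lipschitz stratified field is tangent to $\R^{a+b}\times\{0\}$ everywhere. Approaching a manifold point of $A_l$ along $L_l$ shows that it is also tangent to $A_l$ at that point. One more application of Gram-Schmidt, now for $\w_s$, proves i).

For ii) we use the following entropy bound \cite[Ch.~5]{YC}. In a semialgebraic family of sets of dimension at most $j$, the part of any member inside a ball of radius $\rho$ is covered by $C(\rho/\rho')^j$ balls of radius $\rho'\le\rho$.

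Fix $1=\rho_0\ge\rho_1\ge\dots\ge\rho_m\ge\rho_{m+1}=r$, each of the form $\min(1,2^lr)$ with $l\ge0$. Consider the points of $M_s$ with $d_i\le\rho_i$ for all $i$. Start from a cover of $M_s$ by boundedly many unit balls, and apply the entropy bound in turn to $Y^0,\dots,Y^{m-1}$ and to $M_s$. This covers the points in question by
\[
C\prod_{i=1}^{m+1}(\rho_{i-1}/\rho_i)^{i-1}=C\prod_{i=1}^m(\rho_i/r)
\]
balls of radius $Cr$. Each of these balls contains boundedly many of the $x_\alpha$.

Assign to each $x_\alpha$ the smallest such numbers $\rho_i\ge d_i(x_\alpha)$. Then $\min(1,r/d_i)\le2r/\rho_i$, so each choice of $(\rho_i)$ contributes $O(1)$ to the sum in ii). There are $O(|\log r|^m)$ choices. \qed

\begin{thebibliography}{99}

\bibitem{ARS} P. Albin, F. Rochon, D. Sher, \emph{A Cheeger-M\"uller theorem for manifolds with wedge singularities}, Anal. PDE {\bf 15} (2022), 567--642.
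\bibitem{Bei1} F. Bei, \emph{Degenerating Hermitian metrics and spectral geometry of the canonical bundle}, arXiv:1607.00289.
\bibitem{Bei2} F. Bei, \emph{Degenerating Hermitian metrics, canonical bundle and spectral convergence}, arXiv:1912.06596.
\bibitem{Bei3} F. Bei, \emph{Compact convergence, deformation of the $L^2$-$\db$-complex and canonical $K$-homology classes}, arXiv:2308.12667.
\bibitem{Bi} J.-M. Bismut, \emph{Quillen metrics and singular fibres in arbitrary relative dimension}, J. Algebraic Geom. {\bf 6} (1997), 19--149.
\bibitem{BB} J.-M. Bismut, J.-B. Bost, \emph{Fibr\'es d\'eterminants, m\'etriques de Quillen et d\'eg\'en\'erescence des courbes}, Acta Math. {\bf 165} (1990), 1--103.
\bibitem{BGS} J.-M. Bismut, H. Gillet, C. Soul\'e, \emph{Analytic torsion and holomorphic determinant bundles I, II, III}, Comm. Math. Phys. {\bf 115} (1988), 49--78, 79--126, 301--351.
\bibitem{BL} J. Br\"uning, M. Lesch, \emph{On the spectral geometry of algebraic curves}, J. Reine Angew. Math. {\bf 474} (1996), 25--66.
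\bibitem{Ch1} J. Cheeger, \emph{Analytic torsion and the heat equation}, Ann. of Math. {\bf 109} (1979), 259--322.
\bibitem{Ch2} J. Cheeger, \emph{Spectral geometry of singular Riemannian spaces}, J. Diff. Geom. {\bf 18} (1983), 575--657.
\bibitem{CGT} J. Cheeger, M. Gromov, M. Taylor, \emph{Finite propagation speed, kernel estimates for functions of the Laplace operator, and the geometry of complete Riemannian manifolds}, J. Diff. Geom. {\bf 17} (1982), 15--53.
\bibitem{De} J.-P. Demailly, \emph{Complex analytic and differential geometry}, online book, 2012.
\bibitem{Ge} E. Getzler, \emph{A short proof of the local Atiyah-Singer index theorem}, Topology {\bf 25} (1986), 111--117.
\bibitem{GS} H. Gillet, C. Soul\'e, \emph{An arithmetic Riemann-Roch theorem}, Invent. Math. {\bf 110} (1992), 473--543.
\bibitem{HY} I. Halupczok, Y. Yin, \emph{Lipschitz stratifications in power-bounded o-minimal fields}, J. Eur. Math. Soc. {\bf 20} (2018); arXiv:1509.02376.
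\bibitem{HLV} L. Hartmann, M. Lesch, B. Vertman, \emph{Resolvent trace asymptotics on stratified spaces}, arXiv:1810.04204.
\bibitem{Ka} T. Kato, \emph{Perturbation theory for linear operators}, 2nd ed., Springer, 1976.
\bibitem{LT} P. Li, G. Tian, \emph{On the heat kernel of the Bergmann metric on algebraic varieties}, J. Amer. Math. Soc. {\bf 8} (1995), 857--877.
\bibitem{Lu} U. Ludwig, \emph{An extension of a theorem by Cheeger and M\"uller to spaces with isolated conical singularities}, Duke Math. J. {\bf 169} (2020), 2501--2570.
\bibitem{Ma} X. Ma, \emph{Orbifolds and analytic torsions}, Trans. Amer. Math. Soc. {\bf 357} (2005), 2205--2233.
\bibitem{MV} R. Mazzeo, B. Vertman, \emph{Analytic torsion on manifolds with edges}, Adv. Math. {\bf 231} (2012), 1000--1040; arXiv:1103.0448.
\bibitem{Mo} T. Mostowski, \emph{Lipschitz equisingularity}, Dissertationes Math. {\bf 243} (1985).
\bibitem{Mu} W. M\"uller, \emph{Analytic torsion and R-torsion of Riemannian manifolds}, Adv. Math. {\bf 28} (1978), 233--305.
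\bibitem{PS} W. Pardon, M. Stern, \emph{$L^2$-$\db$-cohomology of complex projective varieties}, J. Amer. Math. Soc. {\bf 4} (1991), 603--621.
\bibitem{Pa1} A. Parusi\'nski, \emph{Lipschitz properties of semi-analytic sets}, Ann. Inst. Fourier {\bf 38} (1988), 189--213.
\bibitem{Pa2} A. Parusi\'nski, \emph{Lipschitz stratification of subanalytic sets}, Ann. Sci. \'Ecole Norm. Sup. {\bf 27} (1994), 661--696.
\bibitem{RS} D. B. Ray, I. M. Singer, \emph{Analytic torsion for complex manifolds}, Ann. of Math. {\bf 98} (1973), 154--177.
\bibitem{Ru} J. Ruppenthal, \emph{$L^2$-theory for the $\db$-operator on compact complex spaces}, Duke Math. J. {\bf 163} (2014), 2887--2934.
\bibitem{YC} Y. Yomdin, G. Comte, \emph{Tame geometry with application in smooth analysis}, Lecture Notes in Math. {\bf 1834}, Springer, 2004.
\bibitem{Yo} K.-I. Yoshikawa, \emph{On the singularity of Quillen metrics}, Math. Ann. {\bf 337} (2007), 61--89.

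\end{thebibliography}

\end{document}
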